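\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak m}
\newcommand\Fr{\mathsf F}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\gr{gr}

\begin{document}

\title[The Poincar\'e series of a random numerical semigroup algebra]{The Poincar\'e series of a random \\ numerical semigroup algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting behavior of the Poincar\'e series of a field $\kk$ over the algebra $\kk[S]$, where $S$ is a uniformly random numerical semigroup of large genus or large Frobenius number. The series is given by the multiplicity, the embedding dimension and one correction term. We prove that this term converges in distribution to a discrete law, and we identify its support. As a consequence, over every field, the numerical semigroups with rational Poincar\'e series and those with transcendental Poincar\'e series both have positive density. For a positive proportion, even the exponential growth rate of the Betti numbers is a transcendental number. The Golod semigroups have density zero.
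\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{numerical semigroup} is a submonoid $S$ of $(\ZZ_{\ge 0},+)$ with finite complement. The size of the complement is the \emph{genus} of $S$, and the largest integer outside $S$ is the \emph{Frobenius number} $\Fr(S)$. We write $m$ for the least positive element of $S$ (its \emph{multiplicity}) and $e$ for the number of minimal generators (its \emph{embedding dimension}). Given a field $\kk$, the ranks in the minimal free resolution of $\kk$ over $R=\kk[S]$ form the \emph{Poincar\'e series} $P^R(z)=\sum_n\beta_n^R(\kk)z^n$.

Serre and Kaplansky asked whether the Poincar\'e series of a local ring is always rational. Anick~\cite{anick} showed that it is not, and counterexamples were later found among toric rings~\cite{roossturmfels} and numerical semigroup rings~\cite{frobergroos,llr}. These examples are delicate. Results on generic rings, by contrast, have pointed toward rationality. It holds for generic toric rings~\cite{gpw}, for compressed Gorenstein rings of socle degree other than $3$~\cite{rossisega}, and for several families defined by general quadrics~\cite{conca,quadrics}. The survey~\cite{mp} asks which behavior is the common one, or whether both occur widely, and notes that it is hard even to choose a meaning for ``generic''. Numerical semigroups are a natural test case, since there are finitely many of each genus and of each Frobenius number, and both counts are known asymptotically~\cite{backelin,zhai}.

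The work closest to ours is that of Gomes, O'Neill, Sobieska and Torres D\'avila~\cite{gost}. They show that $P^R(z)$ and the Golod property depend only on the face of the Kunz cone that contains $S$. In the interior of the cone, where $e=m$, the ring $R$ is Golod and Koszul and $P^R(z)=(1+z)/(1-(m-1)z)$. This is therefore the typical behavior when $m$ is fixed. They ask how common Golodness is and when $P^R(z)$ is rational \cite[Problems~6.2 and~6.3]{gost}. Golodness has since been decided for further families~\cite{sally}.

In this article we find the typical behavior when semigroups are counted by genus or by Frobenius number, and it is quite different. Define a power series $\Delta_S(z)$ by
\begin{equation}\label{eq:main}
P^R(z)=\frac{1+z}{1-(e-1)z+(m-e)z^2-\Delta_S(z)}.
\end{equation}
Our main result, Theorem~\ref{t:limit}, says that $\Delta_S$ has a discrete limit law. Each series that occurs as $\Delta_S$ for some semigroup with $\Fr(S)<2m$ occurs with positive density, and these densities add up to $1$. Thus, although $e$ and $m$ tend to infinity, finitely many correction terms account for all but an arbitrarily small proportion of numerical semigroups.

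It follows that, over every field, \emph{rational and transcendental Poincar\'e series both have positive density} (Corollary~\ref{c:rational}). For numerical semigroup algebras, then, the answer to the question in~\cite{mp} is that both occur widely. We also show that the growth rate of the Betti numbers is transcendental for a positive proportion of semigroups, that Golod semigroups have density zero, and that Koszul and non-Koszul semigroups each make up a positive proportion.

Section~\ref{sec:barriers} gives a combinatorial condition, the existence of a \emph{barrier}, under which $\Delta_S$ depends only on the elements of $S$ just above $m$. Section~\ref{sec:example} constructs a semigroup with $\Fr(S)<2m$ for which $\Delta_S$ involves an explicit lacunary series. In Section~\ref{sec:limit} we show that a random semigroup has a barrier and deduce the limit law. The consequences are drawn in Section~\ref{sec:consequences}, and Section~\ref{sec:open} lists some questions that we leave open.

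\section{Background and Setup}\label{sec:background}

The field $\kk$ is arbitrary and fixed throughout. The \emph{Ap\'ery set} of $S$ is
\[
\Ap(S)=\{n\in S:n-m\notin S\}=\{0\}\cup\{w_im+i:1\le i\le m-1\},
\]
and $w_1\cdots w_{m-1}$ is the \emph{Kunz word} of $S$. The genus is $\sum w_i$, and $\max\Ap(S)=\Fr(S)+m$. Hence $\Fr(S)<qm$ if and only if every $w_i\le q$. A word in the letters $1,2,3$ is a Kunz word exactly when there are no $i,j$ with $w_i=w_j=1$ and $w_{i+j}=3$. In particular, each $w\in\{1,2\}^b$ with $b\ge0$ is the Kunz word of a semigroup $S_w$ of multiplicity $b+1$. We put
\[
A_S=\{n\ge1:m+n\in S\},
\]
so that for $n<m$ we have $n\in A_S$ if and only if $w_n=1$. Intervals always consist of integers.

The ring $\overline R=R/(t^m)$ has basis $\{t^a:a\in\Ap(S)\}$. The product $t^at^{a'}$ is $t^{a+a'}$ if $a+a'\in\Ap(S)$, and is $0$ otherwise. Since $t^m$ is a regular element and a minimal generator of the maximal ideal, $P^R(z)=(1+z)P^{\overline R}(z)$ by \cite[Proposition~3.3.5]{avramov}.

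Let $(B,\mm)$ be a finite-dimensional local $\kk$-algebra with residue field $\kk$. We use two standard facts. First, the minimal free resolution of $\kk$ over $B$ is a differential graded algebra \cite[Theorem~6.3.5]{avramov}. Second, if $M$ is a finite $B$-module with Poincar\'e series $P^B_M(z)$, then by~\cite{gulliksen} the trivial extension $B\ltimes M$ satisfies
\begin{equation}\label{eq:trivial}
P^{B\ltimes M}(z)=\frac{P^B(z)}{1-zP^B_M(z)}.
\end{equation}

\begin{defn}\label{d:defect}
The \emph{defect} of $B$ is the power series
\[
\Delta_B(z)=1-(\dim_\kk\mm/\mm^2)z+(\dim_\kk\mm^2)z^2-\frac1{P^B(z)}.
\]
We write $\Delta_S=\Delta_{\overline R}$, which agrees with~\eqref{eq:main}, and $\Delta_w=\Delta_{S_w}$. Let $\mathcal D$ be the countable set of all $\Delta_w$, where $w$ is a word in the letters $1,2$.
\end{defn}

The defect is divisible by $z^2$. It converges near $0$, because Betti numbers grow at most exponentially. Taking $M=\kk$ in~\eqref{eq:trivial} gives
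\begin{equation}\label{eq:idle}
\Delta_{B\ltimes\kk}=\Delta_B.
\end{equation}
For the algebras below, this means that we may discard any basis element of $\mm$ that is neither a factor nor the value of a nonzero product of two such basis elements.

\begin{example}
If $e=m$, then $\Delta_S=0$. The semigroup $\langle4,5,7\rangle$ has Kunz word $121$, and $\overline R\cong\kk[x]/(x^3)\ltimes\kk$. Its defect is $z^2$.
\end{example}

We count semigroups in one of three ways: by genus $g\to\infty$, by even Frobenius number $f\to\infty$, or by odd Frobenius number $f\to\infty$. Fix one of these. The \emph{density} of a family of semigroups is the limit of its proportion among those of genus $g$, respectively Frobenius number $f$. Its \emph{lower density} is the corresponding $\liminf$. Let $\varphi=(1+\sqrt5)/2$, and set
\[
p=1/\varphi\quad\text{for the genus},\qquad p=1/2\quad\text{for the Frobenius number}.
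\]

\begin{thm}[Zhai~\cite{zhai}, Backelin~\cite{backelin}]\label{t:count}
\leavevmode
\begin{enumerate}[(a)]
\item If $n_g$ is the number of numerical semigroups of genus $g$, then $n_g\varphi^{-g}$ has a finite positive limit. The proportion of them with $\Fr(S)<3m$ tends to $1$.
\item For every $\epsilon>0$ there is an $N$ such that, for all $f$, fewer than $\epsilon2^{f/2}$ numerical semigroups have $\Fr(S)=f$ and $|2m-f|>N$.
\end{enumerate}
\end{thm}

\section{Barriers}\label{sec:barriers}

In this section we give a condition under which most of $\overline R$ can be removed without changing the defect.

\begin{defn}\label{d:barrier}
An integer $b\in[0,m)$ is a \emph{barrier} for $S$ if $\Fr(S)\le2m+b$ and there is a nonempty set $I\subseteq A_S\cap[1,m)$ with the following property. For each $i\in I$ and each $l>b$ with $l\notin A_S$, some $j\in I$ satisfies
\[
i+j\in A_S\qquad\text{and}\qquad l-j\in A_S\cap(b,m).
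\]
\end{defn}

\begin{example}
The semigroup $\langle5,6,7,9\rangle$ has Kunz word $1121$, and $3$ is the only positive integer outside $A_S$. The set $I=\{1\}$ shows that $0$ is a barrier. Theorem~\ref{t:barrier} then gives $\Delta_S=0$, that is, $P^R(z)=(1+z)/(1-3z+z^2)$.
\end{example}

The next lemma is modeled on the treatment in~\cite{conca,ais} of rings with an element $u$ such that $u^2=0$ and $u\mm=\mm^2$. Here a family of elements replaces $u$, and only part of $\mm^2$ is removed. The resulting formula is the one satisfied by a Golod homomorphism, as in~\cite{levinavramov}.

\begin{lemma}\label{l:socle}
Let $U,V\subseteq\mm$ be subsets with $U\ne\emptyset$, and let $Z$ be the ideal $\mm V$ of $B$. Suppose $\mm Z=0$. Suppose also that, for each $u\in U$, the space $Z$ is spanned by the products $u'v$ with $u'\in U$, $v\in V$ and $uu'=0$. Then $\Delta_{B/Z}=\Delta_B$.
\end{lemma}

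\begin{proof}
Let $F$ be the minimal free resolution of $\kk$ over $B$. We first claim that
\begin{equation}\label{eq:lift}
uvf\in\partial(uF_{n+1})\qquad\text{for all }u\in U,\ v\in V,\ f\in F_n.
\end{equation}
For $n=0$ this holds because $vf\in\mm=\partial F_1$. Let $n>0$. The element $v\,\partial f$ lies in $ZF_{n-1}$, so it is a sum of terms $u'v'f'$ with $uu'=0$. By induction, $v\,\partial f=\partial g$ for some $g\in F_n$ with $ug=0$. The cycle $vf-g$ equals $\partial h$ for some $h$, and then $\partial(uh)=uvf$. This proves~\eqref{eq:lift}.

Put $B'=B/Z$ and $F'=F/ZF$, and let $H=H_{\ge1}(F')$. The complex $ZF$ has zero differential, so the connecting map is an isomorphism $H_{n+1}(F')\cong ZF_n$ for each $n\ge0$. Thus $H$ is a graded vector space with Hilbert series $dzP^B(z)$, where $d=\dim_\kk Z$. By~\eqref{eq:lift}, for each $u\in U$ it has a homogeneous basis represented by cycles $u'h$ with $u'\in U$ and $uu'=0$.

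Let $G$ be the minimal free resolution of $\kk$ over $B'$. For $u\in U$, let $J_u\subseteq B'$ be the ideal generated by those $u'\in U$ with $uu'=0$ in $B$. We show by induction on $n$ that for every $u\in U$ there is a $B'$-linear chain map
\[
\psi_u:G_{\le n}\longrightarrow F'/J_uF'\qquad\text{with}\qquad\psi_u(1)=1.
\]
This is clear for $n=0$. Assume it for $n$, and fix $u$. Choose a basis of $H$ as above, with the basis element $\eta$ represented by the cycle $u_\eta h_\eta$, and define
\[
\theta:G_{\le n}\otimes_\kk H\longrightarrow F',\qquad g\otimes\eta\longmapsto\psi_{u_\eta}(g)\cdot u_\eta h_\eta .
\]
The product is taken in the differential graded algebra $F'$, and it is well defined because $u_\eta J_{u_\eta}=0$. So $\theta$ is a chain map with image in $J_uF'$.

Since $\theta(1\otimes\eta)$ represents $\eta$, the map $H_i(\theta)$ is surjective for $i\ge1$. It is injective for $i\le n$, because the source has homology $H$ in those degrees. The mapping cone $C$ of $\theta$ therefore has $H_0(C)=\kk$ and $H_i(C)=0$ for $1\le i\le n+1$. Hence the identity of $\kk$ lifts to a chain map $G_{\le n+1}\to C$. Composing with the projection $C\to F'/J_uF'$ completes the induction.

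Each such $C$ is a complex of free $B'$-modules with $\partial C\subseteq\mm C$. Its ranks thus agree with those of $G$ in degrees at most $n+1$. Letting $n\to\infty$ gives
\[
P^{B'}(z)=P^B(z)+dz^2P^B(z)P^{B'}(z),
\]
that is, $1/P^B=1/P^{B'}+dz^2$. As $Z\subseteq\mm^2$, this says that $\Delta_{B'}=\Delta_B$.
\end{proof}

\begin{thm}\label{t:barrier}
Let $b$ be a barrier for $S$. Let $w\in\{1,2\}^b$ consist of the first $b$ letters of the Kunz word of $S$, with each $3$ replaced by $2$. Then $\Delta_S=\Delta_w$, and
\[
0\le e-1-|A_S\cap[1,m)|\le b.
\]
\end{thm}

\begin{proof}
In $\overline R$, let $U=\{t^{m+i}:i\in I\}$ and $V=\{t^{m+n}:n\in A_S\cap(b,m)\}$. Let $Z$ be the span of the basis elements with exponent greater than $2m+b$. Since $\Fr(S)\le2m+b$, these are the $t^{2m+l}$ with $l>b$ and $l\notin A_S$. Clearly $\mm V\subseteq Z$, and $\mm Z=0$ because $\max\Ap(S)\le3m+b$.

For $i,j\in A_S\cap[1,m)$, the product $t^{m+i}t^{m+j}$ vanishes if and only if $i+j\in A_S$. Definition~\ref{d:barrier} therefore says that, for each $u\in U$, every basis element of $Z$ has the form $u'v$ with $uu'=0$. Thus $Z=\mm V$, and $\Delta_S=\Delta_{\overline R/Z}$ by Lemma~\ref{l:socle}.

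The maximal ideal of $\overline R/Z$ has a basis consisting of the $t^{m+i}$ with $w_i=1$ and the $t^{2m+l}$ with $l\le b$ and $2m+l\in\Ap(S)$. The nonzero products are $t^{m+i}t^{m+j}=t^{2m+i+j}$, for $i,j\in A_S$ with $i+j\le b$ and $i+j\notin A_S$. The same pairs $(i,j)$ index the nonzero products for $S_w$, so $\Delta_{\overline R/Z}=\Delta_w$ by~\eqref{eq:idle}.

Finally, each $t^{m+i}$ is a minimal generator of $\mm$, no element of $Z$ is one, and $\mm$ has at most $b$ other basis elements. This gives the bound on $e$.
\end{proof}

\section{A transcendental defect}\label{sec:example}

Throughout this section, let $\Phi(u)=\sum_{i\ge1}2^{-i}u^{2^i}$. We construct an element of $\mathcal D$ that involves $\Phi$ and is the same over every field. The example is a trivial extension of a tensor product of two square-zero algebras. Roos~\cite{roos} found modules with irrational Poincar\'e series over such tensor products, and the idea of encoding a computation in a series is Anick's~\cite{anickdioph}. What we must arrange in addition is that the multiplication comes from addition of integers.

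Let $D$ be a finite subset of a finitely generated free abelian group, and let $J\subseteq D+D$. Let $B(D,J)$ be the local algebra whose maximal ideal has a basis of symbols $[d]$ for $d\in D$ and $\langle s\rangle$ for $s\in J$. We set $[d][d']=\langle d+d'\rangle$ if $d+d'\in J$, and all other products of these symbols are zero.

\begin{lemma}\label{l:realize}
The defect of $B(D,J)$ lies in $\mathcal D$.
\end{lemma}

\begin{proof}
Choose a homomorphism $\pi$ to $\ZZ$ that is injective on $D$ and on $D+D$. Take $L$ large and $b=\lfloor5L/2\rfloor$. Let $w\in\{1,2\}^b$ have the letter $1$ exactly in the positions
\[
\bigl(L+\pi(D)\bigr)\cup\bigl(2L+\pi((D+D)\setminus J)\bigr).
\]
Two of these positions have sum at most $b$ only if they are $L+\pi(d)$ and $L+\pi(d')$ for some $d,d'\in D$. The letter at their sum is $2$ if and only if $d+d'\in J$. So $\Delta_w=\Delta_{B(D,J)}$ by~\eqref{eq:idle}.
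\end{proof}

\begin{thm}\label{t:example}
The set $\mathcal D$ contains the series
\[
\Delta_*(z)=\frac{z^2\bigl(1-z^2-z^2\Phi(2z^2)\bigr)}{(1-z)(1-2z^2)}.
\]
\end{thm}

\begin{proof}
\emph{The algebra.} The indices $q,a,i,j$ range over $\{0,1\}$. Take the free abelian group with basis $x_{qa}$, $\sigma$, $\lambda_j$, $y_a$, $\rho_i$, $\tau$. Put
\[
\bar x_{qa}=(q-a)\sigma-x_{qa},\qquad
s^{ij}_q=\tau+q\sigma-\rho_i-\lambda_j,\qquad
r^{ij}_{qa}=s^{ij}_q+y_c-x_{qa},
\]
where $c=a+(i+j)q\bmod2$. Let
\[
X=\{x_{qa},\bar x_{qa},\lambda_j\},\qquad Y=\{y_a,-y_a,\rho_i\},\qquad Q=\{s^{ij}_q,r^{ij}_{qa}\},
\]
and $D=X\cup Y\cup Q$. We call the elements of $X\cup Y$ \emph{symbols} and those of $Q$ \emph{states}. Let $E$ be the set of the following sums, which we call \emph{moves}:
\begin{align}
s^{ij}_q+y_c&=r^{ij}_{qa}+x_{qa},\tag{M1}\\
r^{ij}_{qa}+(-y_c)&=s^{ij}_a+\bar x_{qa},\tag{M2}\\
s^{0j}_q+\rho_0&=s^{1j}_q+\rho_1,\tag{M3}\\
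s^{i0}_0+\lambda_0&=s^{i1}_0+\lambda_1.\tag{M4}
\end{align}

We check that each move is a sum of two elements of $D$ only in the two ways shown. The coefficient of $\tau$ forces one state and one symbol, and the symbol determines the state. In (M3) the coefficients of $\rho_0,\rho_1$ add up to $0$, so the symbol is $\rho_0$ or $\rho_1$. The same argument applies to (M4). In (M1) and (M2), the coefficients of the $\rho$'s and $\lambda$'s show that the symbol is none of these four and that the state has superscript $ij$. If the state is an $s$, the symbol must be $y_c$ in (M1) and $\bar x_{qa}$ in (M2). Suppose the state is $r^{ij}_{q'a'}$. In (M1) the symbol must be $x_{q'a'}$, and then $q$ and $c$ force $(q',a')=(q,a)$. In (M2) the symbol must cancel the $y$-term of the state, and then the $x$-term forces $(q',a')=(q,a)$.

The sets $X$ and $Y$ consist of nonzero vectors in the spans of disjoint parts of the basis, and neither involves $\tau$. So each element of $X+Y$ is a sum of two elements of $D$ in only one way. With $J=(X+Y)\cup E$, we conclude that
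\[
B:=B(D,J)=\Lambda\ltimes M,\qquad\text{where}\quad\Lambda=(\kk\ltimes\kk^X)\otimes_\kk(\kk\ltimes\kk^Y)
\]
and $M$ has a basis indexed by the states and the moves.

\emph{Reduction to counting cycles.} The minimal resolution $F$ of $\kk$ over $\Lambda$ has a basis of pairs $(u,v)$ in degree $|u|+|v|$, where $u$ is a word in $X$ and $v$ is a word in $Y$. In particular, $1/P^\Lambda=(1-|X|z)(1-|Y|z)$. If $u=u'x$ and $v=yv'$, then
\[
\partial(u,v)=[x]\,(u',v)+(-1)^{|u|}[y]\,(u,v'),
\]
and a term is omitted when its word is empty.

Let $\Gamma_n$ be the following graph. Its vertices are the triples $(u,s,v)$ with $s\in Q$ and $|u|+|v|=n$. Its edges are the triples $(u,\nu,v)$ with $\nu\in E$ and $|u|+|v|=n-1$. Each side of the move $\nu$ gives one endpoint: a side $s+x$ gives $(ux,s,v)$, and a side $s+y$ gives $(u,s,yv)$. Then $F_n\otimes_\Lambda M$ has a basis consisting of the vertices of $\Gamma_n$ and the edges of $\Gamma_{n+1}$. The differential kills edges and sends each vertex to a signed sum of the edges that meet it.

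A vertex $(u,s,v)$ meets at most two edges, one using the last symbol of $u$ and one using the first symbol of $v$. So the components of $\Gamma_n$ are paths and cycles. Call $|u|$ the \emph{position} of the vertex. As we travel along a component, edges of types (M1) and (M2) change the position by one, and keep doing so in the same direction until an edge of another type is met. An edge of type (M3) turns rightward motion into leftward motion, and an edge of type (M4) does the opposite.

Consider a linear combination of vertices killed by the differential. Its coefficient is multiplied by $-1$ across an edge of type (M3) or (M4), and by $-(-1)^{|u|}$ across any other edge $(u,\nu,v)$. A cycle has an even number of turns, and it passes between any two consecutive positions an even number of times. So the product of these signs around a cycle is $1$. Every component thus contributes one dimension to the kernel, and exactly the cycles contribute one dimension to the cokernel. If $C(z)$ is the generating function for the number of cycles in $\Gamma_n$, it follows that
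\[
P^\Lambda_M(z)=(|Q|-|E|z)P^\Lambda(z)+(1+z^{-1})C(z).
\]
Substituting in~\eqref{eq:trivial} gives
\begin{equation}\label{eq:cycles}
\Delta_B(z)=(1+z)\,C(z)/P^\Lambda(z).
\end{equation}

\emph{The cycles.} Every cycle has an edge of type (M4). Following the cycle to the right until its next turn, we see that it contains a vertex
\[
L^{ij}(\mathbf c)=\bigl(u\lambda_j,\ s_0^{ij},\ y_{c_1}(-y_{c_1})\cdots y_{c_n}(-y_{c_n})\rho_iv\bigr)
\]
for some words $u,v$, some $n\ge0$ and some $\mathbf c\in\FF_2^n$. Fix $u$, $v$ and $n$. For $\mathbf a\in\FF_2^n$, put $a_0=0$ and
\[
R^{ij}(\mathbf a)=\bigl(u\lambda_jx_{a_0a_1}\bar x_{a_0a_1}\cdots x_{a_{n-1}a_n}\bar x_{a_{n-1}a_n},\ s_{a_n}^{ij},\ \rho_iv\bigr).
\]
Edges of types (M1) and (M2) form a path from $L^{ij}(\mathbf c)$ to $R^{ij}(\mathbf a)$, where $c_k=a_k+(i+j)a_{k-1}$. An edge of type (M3) joins $R^{0j}(\mathbf a)$ to $R^{1j}(\mathbf a)$, and one of type (M4) joins $L^{i0}(\mathbf c)$ to $L^{i1}(\mathbf c)$. Identify $\FF_2^n$ with $\FF_2[T]/(T^n)$, and let $\omega$ be multiplication by $1+T$. The component of $L^{00}(\mathbf a)$ passes in turn through
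\begin{multline*}
R^{00}(\mathbf a),\quad R^{10}(\mathbf a),\quad L^{10}(\omega\mathbf a),\quad L^{11}(\omega\mathbf a),\\
R^{11}(\omega\mathbf a),\quad R^{01}(\omega\mathbf a),\quad L^{01}(\omega^2\mathbf a),\quad L^{00}(\omega^2\mathbf a).
\end{multline*}
The cycles with given $u,v,n$ therefore correspond to the orbits of $\omega^2$. Let $o_n$ be the number of these orbits. The pairs $(u,v)$ are counted by $P^\Lambda(z)$, so~\eqref{eq:cycles} becomes
\[
\Delta_B(z)=(1+z)\sum_{n\ge0}o_nz^{2n+2}.
\]

For $1\le k\le n$, there are $2^{k-1}$ unit multiples of $T^{n-k}$. The orbit of each has size $2^{\ell(k)}$, where $\ell(k)$ is the least $\ell\ge0$ with $2^{\ell+1}\ge k$. Hence
\[
o_n=1+\sum_{k=1}^n2^{k-1-\ell(k)},\qquad\text{and}\qquad2^{-\ell(k)}=1-\sum_{i\ge1,\ 2^i<k}2^{-i}.
\]
Summing the geometric series gives
\[
\sum_{n\ge0}o_n\zeta^n=\frac{1-\zeta-\zeta\Phi(2\zeta)}{(1-\zeta)(1-2\zeta)}=1+2\zeta+4\zeta^2+6\zeta^3+\cdots.
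\]
Thus $\Delta_B=\Delta_*$, and Lemma~\ref{l:realize} finishes the proof.
\end{proof}

\section{Random Kunz words and the limit law}\label{sec:limit}

We first find barriers for Kunz words with independent letters, and then pass to the uniform distribution. A \emph{random set} will mean a set $A$ containing each positive integer independently with probability $p$. Put $\gamma=p^3/4$.

\begin{defn}\label{d:rich}
Fix a set $A$ of positive integers and integers $b\ge0$ and $r\ge1$. For $i,x\ge1$, let
\[
N(i,x)=\#\{j\in[1,x):\ j,\ i+j,\ b+x-j\in A\}.
\]
Call $i$ \emph{$x$-poor} if $N(i,x)<2\gamma x$, and \emph{poor} if it is $x$-poor for some $x>r$. The set $A$ is \emph{$(b,r)$-rich} if, for every $n$, at most $\gamma n$ integers in $[1,n]$ are poor.
\end{defn}

Every superset of a $(b,r)$-rich set is $(b,r)$-rich.

\begin{lemma}\label{l:richbarrier}
Let $A$ be $(b,r)$-rich, and let $K\ge0$ be an integer with $5K<\gamma r$. Suppose that $S$ satisfies
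\[
m>b+r,\qquad\Fr(S)\le2m+\min(b,K),\qquad(b,b+r]\subseteq A_S,\qquad|A\setminus A_S|\le K.
\]
Then $b$ is a barrier for $S$.
\end{lemma}

\begin{proof}
Let $I$ consist of the elements of $A_S\cap[1,m)$ that are not poor. Suppose $i$ is not poor and $x>r$. Of the integers $j$ counted by $N(i,x)$, at most $\gamma x$ are poor, and at most $3K$ have one of $j$, $i+j$, $b+x-j$ outside $A_S$. More than $2K$ remain. Some $i$ is not poor, so taking $x=r+1$ shows that $I\ne\emptyset$.

Now let $i\in I$, and let $l>b$ with $l\notin A_S$. Then $b+r<l\le m+K$, and we take $x=l-b$. Of the remaining integers $j$, at most $K$ have $j\ge m$ and at most $K$ have $l-j\ge m$. Any other one is as required in Definition~\ref{d:barrier}.
\end{proof}

\begin{lemma}\label{l:rich}
There are numbers $\epsilon_r$, tending to $0$ exponentially, such that for all $b\ge0$ and $r\ge1/\gamma$, a random set is $(b,r)$-rich with probability at least $1-\epsilon_r$.
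\end{lemma}

\begin{proof}
Fix $x>r$. The variable $N(i,x)$ has mean at least $p^3(x-1)\ge3\gamma x$. It depends on the membership in $A$ of at most $3x$ integers, each of which affects it by at most $3$. By the bounded differences inequality~\cite{mcdiarmid},
\begin{equation}\label{eq:poor}
\Pr\bigl(N(i,x)<2\gamma x\bigr)\le\delta^x,\qquad\text{where }\delta=\exp(-2\gamma^2/27).
\end{equation}

Let $W=[1,x)\cup(b,b+x)$, and obtain $A'$ from $A$ by resampling independently on $W$. Then $A'$ is a random set independent of $A\cap W$. Define $N'(i,x)$ in the same way as $N(i,x)$, but with the condition $i+j\in A'$ in place of $i+j\in A$. The sequence $(N'(i,x))_{i\ge1}$ is stationary and also satisfies~\eqref{eq:poor}. By the maximal ergodic inequality,
\[
\Pr\Bigl(\sup_n\frac1n\#\{i\le n:N'(i,x)<2\gamma x\}>x^{-2}\Bigr)\le x^2\delta^x.
\]
We have $N'(i,x)=N(i,x)$ unless $(i,i+x)$ meets $W$, which happens for fewer than $3x$ values of $i$. The probability that one of those values is $x$-poor is at most $3x\delta^x$.

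So, outside an event of probability $(x^2+3x)\delta^x$, every interval $[1,n]$ contains at most $n/x^2$ integers that are $x$-poor. Since $\sum_{x>r}x^{-2}<1/r\le\gamma$, we may take $\epsilon_r=\sum_{x>r}(x^2+3x)\delta^x$.
\end{proof}

A \emph{head} is either the empty word or a Kunz word in the letters $1,2,3$ that ends in $3$. A \emph{frame} is a pair $(h,h')$, where $h$ is a head and $h'$ is a word in the letters $1,2$. Given a frame, a set $A$ and a large integer $m$, let $S_m(A)$ be the following semigroup of multiplicity $m$. Its Kunz word begins with $h$ and ends with $h'$. In each position $i$ in between, it has the letter $1$ if $i\in A$ and the letter $2$ otherwise.

\begin{prop}\label{p:stable}
Fix a frame $(h,h')$, and let $A$ be a random set.
\begin{enumerate}[(a)]
\item Almost surely, some $b$ is a barrier for $S_m(A)$ for all large $m$.
\item Suppose $h$ is empty, and let $w\in\{1,2\}^b$. With positive probability, for all large $m$, the Kunz word of $S_m(A)$ begins with $w$ and $b$ is a barrier.
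\end{enumerate}
\end{prop}

\begin{proof}
Let $k$ and $k'$ be the lengths of $h$ and $h'$. For $S=S_m(A)$ we have $\Fr(S)\le2m+k$. The set $A\setminus A_S$ lies in $[1,k]\cup[m-k',m)\cup(m,m+k]$, so it has at most $2k+k'$ elements.

For (a), take $K=2k+k'$ and $r$ large. Let $b$ range over the first $\lceil rp^{-r}\rceil$ positive multiples of $r$. The events $(b,b+r]\subseteq A$ are independent and have probability $p^r$, so the probability that none occurs is at most $\exp(-r)$. The set $A\cup(b,b+r]$ is independent of the event $(b,b+r]\subseteq A$, and it is $(b,r)$-rich with probability at least $1-\epsilon_r$. Hence the probability that $A$ contains $(b,b+r]$ without being $(b,r)$-rich is at most $p^r\epsilon_r$.

With probability at least $1-\exp(-r)-(r+1)\epsilon_r$, there is therefore a $b\ge r$ such that $A$ contains $(b,b+r]$ and is $(b,r)$-rich. By Lemma~\ref{l:richbarrier}, this $b$ is a barrier for all large $m$. Now let $r\to\infty$.

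For (b), take $K=b+k'$, and choose $r\ge1/\gamma$ with $5K<\gamma r$ and $\epsilon_r<1$. Consider the event that $A\cap[1,b+r]$ is the set of positions of the letter $1$ in the word $w1^r$, and the event that $A\cup[1,b+r]$ is $(b,r)$-rich. They are independent, and each has positive probability. When both occur, Lemma~\ref{l:richbarrier} applies to the set $A\cup[1,b+r]$.
\end{proof}

The next lemma uses the decomposition by heads on which the counts in~\cite{backelin,zhao} are based.

\begin{lemma}\label{l:transfer}
There are weights $\pi(h,h')\ge0$ on the frames, with sum $1$ and positive for some frame with $h$ empty, such that every family $\mathcal P$ of numerical semigroups has lower density at least
\[
\sum_{(h,h')}\pi(h,h')\Pr\bigl(S_m(A)\in\mathcal P\text{ for all large }m\bigr).
\]
\end{lemma}

\begin{proof}
Suppose first that we count by genus, so that $p=\varphi^{-1}$ and $1-p=\varphi^{-2}$. If $\Fr(S)<3m$, the Kunz word of $S$ is uniquely a head $h$ followed by a word in $1,2$. We use the frames $(h,\emptyset)$, and write $\|h\|$ for the sum of the letters of $h$.

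A random set determines an infinite sequence of letters following $h$. This sequence begins with any given word of sum $N$ with probability $\varphi^{-N}$. Let $H_N$ be the event that it has an initial segment of sum $N$, and let $u_N=\Pr(H_N)$. Then $u_0=1$ and $u_N=1-\varphi^{-2}u_{N-1}$, so $u_N$ converges and stays in the range $\varphi^{-1}\le u_N\le1$.

With $N=g-\|h\|\ge0$, there are $\varphi^Nu_N$ semigroups with $\Fr(S)<3m$, genus $g$ and head $h$. Theorem~\ref{t:count}(a) gives $\sum_h\varphi^{-\|h\|}<\infty$. By the same theorem and dominated convergence, the proportion of semigroups with head $h$ tends to
\[
\pi(h,\emptyset)=\varphi^{-\|h\|}\Big/\sum_{h''}\varphi^{-\|h''\|}.
\]

Conditioned on $H_N$, the initial segment of sum $N$ is uniform among words of that sum. It thus yields a uniformly random semigroup of genus $g$ with head $h$, and this semigroup is $S_m(A)$ for some $m\ge N/2$. Moreover, $\Pr(\mathcal E\mid H_N)\to\Pr(\mathcal E)$ for every event $\mathcal E$. If $\mathcal E$ depends on finitely many letters, this holds because $u_{N-n}/u_N\to1$ for each $n$. The general case follows by approximation, since $u_N\ge\varphi^{-1}$. Apply this to the event that $S_m(A)\in\mathcal P$ for all $m\ge m_0$, let $m_0\to\infty$, and sum over $h$.

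Now suppose that we count by Frobenius number $f$, so that $p=1/2$. Fix $d=2m-f$, which is nonzero and has the parity of $f$, and let $f$ be large. If $d>0$, the Kunz words that occur are the words in $1,2$ of length $m-1$ that end in $21^{d-1}$, and we use the frame $(\emptyset,21^{d-1})$. If $d<0$, they consist of a head $h$ of length $-d$ followed by an arbitrary word in $1,2$, and we use the frames $(h,\emptyset)$.

In either case $S_m(A)$ is uniform among the semigroups belonging to the frame. Their number is $\kappa2^{f/2}$, where $\kappa>0$ depends only on the frame. By Theorem~\ref{t:count}(b), the numbers $\kappa$ for the frames of the given parity have finite sum, and the proportion belonging to each such frame tends to $\kappa/\sum\kappa$. These limits serve as the weights.
\end{proof}

\begin{thm}\label{t:limit}
There are positive numbers $\mu(\Delta)$, indexed by $\Delta\in\mathcal D$ and with sum $1$, such that for every set $\mathcal X$ of power series, the numerical semigroups with $\Delta_S\in\mathcal X$ have density
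\[
\sum_{\Delta\in\mathcal X\cap\mathcal D}\mu(\Delta).
\]
Additionally, for each $\epsilon>0$, the semigroups with $m>1/\epsilon$ and $|e/m-p|<\epsilon$ have density $1$.
\end{thm}

\begin{proof}
Choose a frame according to the weights $\pi$, and independently a random set $A$. By Proposition~\ref{p:stable}(a) and Theorem~\ref{t:barrier}, almost surely the defect of $S_m(A)$ is eventually constant, with value in $\mathcal D$. Let $\mu$ be the distribution of this value. Every $\mu(\Delta_w)$ is positive by Proposition~\ref{p:stable}(b).

By Lemma~\ref{l:transfer}, the families $\{\Delta_S\in\mathcal X\}$ and $\{\Delta_S\notin\mathcal X\}$ have lower densities at least $\mu(\mathcal X)$ and $1-\mu(\mathcal X)$. They are complementary, so both densities exist and equal these bounds.

Lastly, the bound on $e$ in Theorem~\ref{t:barrier} and the law of large numbers show that almost surely $e/m\to p$ along the sequence $S_m(A)$. The final claim follows from Lemma~\ref{l:transfer}.
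\end{proof}

\begin{remark}
For the count by genus, the estimate for $e/m$ is already known~\cite{kaplansinghal}.
\end{remark}

\section{Rationality, Golodness and the Koszul property}\label{sec:consequences}

The results of this section hold over every field and for each of the three ways of counting.

\begin{cor}\label{c:rational}
The numerical semigroups with rational Poincar\'e series have a density, as do those with transcendental Poincar\'e series, and both densities are positive. Moreover, the formula
\[
P^R(z)=\frac{1+z}{1-(e-1)z+(m-e)z^2}
\]
holds on a family of positive density.
\end{cor}

\begin{proof}
By~\eqref{eq:main}, the series $P^R(z)$ is rational, or transcendental, exactly when $\Delta_S$ is. The set $\mathcal D$ contains $0$, the defect of the empty word. It also contains $\Delta_*$, which is transcendental because $\Phi$ has the unit circle as a natural boundary by Hadamard's gap theorem. Now apply Theorem~\ref{t:limit}.
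\end{proof}

\begin{remark}
In~\cite[Problem~6.4]{gost}, the summands of the minimal resolution of $\kk$ are indexed by a formal language. Corollary~\ref{c:rational} shows that, on a family of positive density, no such language is regular.
\end{remark}

Let $\alpha(S)=\limsup_n\beta_n^R(\kk)^{1/n}$ be the exponential growth rate of the resolution.

\begin{cor}\label{c:growth}
For each $\epsilon>0$, the semigroups with $|\alpha(S)-(e-1/p)|<\epsilon$ have density $1$. Those for which $\alpha(S)$ is a transcendental number have positive lower density.
\end{cor}

\begin{proof}
Fix $\Delta\in\mathcal D$, and consider any sequence of semigroups with $\Delta_S=\Delta$, $m\to\infty$ and $e/m\to p$. Under the substitution $z=\zeta/(e-1)$, the denominator in~\eqref{eq:main} converges to $1-\zeta$ uniformly on $|\zeta|\le2$. By Rouch\'e's theorem it eventually has exactly one zero $z_0$ with $|z_0|<2/(e-1)$. This zero is real, and $(e-1)z_0\to1$. It is the singularity of $P^R(z)$ nearest the origin, so
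\[
\alpha(S)=\frac1{z_0}=e-1-(m-e)z_0+\frac{\Delta(z_0)}{z_0}=e-\frac1p+o(1).
\]
Finitely many $\Delta$ carry all but an arbitrarily small part of the mass of $\mu$, so Theorem~\ref{t:limit} gives the first claim.

Now let $\Delta=\Delta_*$. If $z_0$ were algebraic, then $\Delta_*(z_0)=1-(e-1)z_0+(m-e)z_0^2$ would be algebraic, and hence so would $\Phi(2z_0^2)$. But $\Phi$ is a transcendental series with rational coefficients that satisfies $\Phi(u^2)=2\Phi(u)-u^2$. By Mahler's theorem \cite[Theorem~1.2]{nishioka}, it takes a transcendental value at every algebraic $u$ with $0<|u|<1$. So $\alpha(S)$ is eventually transcendental, and the second claim follows from $\mu(\Delta_*)>0$.
\end{proof}

Recall that $R$ is \emph{Golod} if $P^R(z)=(1+z)^e/(1-\sum_{i=1}^{e-1}b_iz^{i+1})$, where the $b_i$ are the Betti numbers of $R$ over the polynomial ring on its $e$ minimal generators.

\begin{cor}\label{c:golod}
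The numerical semigroups for which $R$ is Golod have density $0$.
\end{cor}

\begin{proof}
If $R$ is Golod, then $(1+z)/P^R(z)$ is a rational function that is $O(z)$ as $z\to\infty$. By~\eqref{eq:main}, the defect is then rational and $\Delta_S(z)/z^2\to m-e$. Thus all Golod semigroups with a given defect have the same value of $m-e$. By Theorem~\ref{t:limit}, each value of $m-e$ occurs with density $0$, while finitely many defects cover all but an arbitrarily small density.
\end{proof}

As in~\cite{gost}, we call $S$ \emph{Koszul} if the associated graded ring $\gr_\mm(R)$ is a Koszul algebra. We use three known facts. A standard graded algebra with Hilbert series $H(z)$ is Koszul if and only if its Poincar\'e series is $1/H(-z)$, and it is Koszul if its quotient by a regular linear form is~\cite{froberg}. If $\gr_\mm(R)$ is Koszul, then $P^R(z)$ is rational~\cite{herzogiyengar}.

\begin{cor}\label{c:koszul}
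The Koszul numerical semigroups and the non-Koszul ones both have positive lower density.
\end{cor}

\begin{proof}
A semigroup with transcendental Poincar\'e series is not Koszul, so Corollary~\ref{c:rational} gives the second claim. For the first, by Proposition~\ref{p:stable}(b) and Lemma~\ref{l:transfer}, it suffices to show that $S$ is Koszul when $0$ is a barrier.

In that case all elements of $\Ap(S)$ are less than $3m$, and each one greater than $2m$ is a sum of two nonzero elements of $S$. So each $s\in S$ is a sum of $\lfloor s/m\rfloor$ nonzero elements, and of no more. The initial form of $t^m$ is therefore regular on $\gr_\mm(R)$, and the quotient is $\overline R$, graded by $\lfloor s/m\rfloor$. Its Hilbert series is $1+(e-1)z+(m-e)z^2$. Since $\Delta_S=0$ by Theorem~\ref{t:barrier}, the algebra $\overline R$ is Koszul, and hence so is $\gr_\mm(R)$.
\end{proof}

\section{Open Problems}\label{sec:open}

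Our proofs give only very small lower bounds for the masses $\mu(\Delta)$. They do not show which of the two densities in Corollary~\ref{c:rational} is larger.

\begin{prob}
Estimate $\mu(0)$ and the density of semigroups with rational Poincar\'e series.
\end{prob}

Lemma~\ref{l:socle} is applied to an Artinian reduction, whereas $\gr_\mm(R)$ need not be Cohen--Macaulay. This is why Corollary~\ref{c:koszul} concerns only lower densities.

\begin{prob}
Do the Koszul numerical semigroups have a density?
\end{prob}

We have counted semigroups, while \cite[Problem~6.2]{gost} counts faces of the Kunz cone, and our results do not settle that version. Nor do they cover symmetric semigroups, whose Kunz words do not have independent letters.

\begin{prob}
Is there an analogue of Theorem~\ref{t:limit} for a uniformly random face of the Kunz cone, or for a uniformly random symmetric numerical semigroup?
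\end{prob}

\end{document}
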